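\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\ualpha}{\overline{\alpha}}
\newcommand{\lalpha}{\underline{\alpha}}
\newcommand{\of}{\overline{f}}
\newcommand{\dd}{\,\mathrm{d}}
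\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimm}{dim_M}
\DeclareMathOperator{\udimm}{\overline{dim}_M}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Self-affine sets with non-atomic random contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost sure Hausdorff and Minkowski dimensions of random self-affine sets in $\R^d$ with arbitrary linear parts. Neither separation nor smoothness of the distribution is assumed. Our hypothesis is a qualitative non-degeneracy condition, and it is the weakest possible among conditions on the null sets of the distribution. For irreducible systems without a common fixed point, it asks only that one of the maps is not purely atomic. Under a weak absolute continuity assumption, supercritical sets have interior points.
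\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

Let $(f_1,\ldots,f_N)$ be a tuple of invertible affine contractions of $\R^d$. Hutchinson \cite{Hut} showed that exactly one non-empty compact set $X$, the \emph{self-affine set}, satisfies $X=\bigcup_{i}f_i(X)$. We study the size of the set which arises when the tuple is drawn afresh, independently, at every vertex of the construction tree.

Write $\alpha_1(f)\ge\cdots\ge\alpha_d(f)$ and $\det f$ for the singular values and the determinant of the linear part of an affine map $f$. The \emph{singular value function} is
\[
  \fii^s(f)=\begin{cases}
  \alpha_1(f)\cdots\alpha_{\lfloor s\rfloor}(f)\,\alpha_{\lceil s\rceil}(f)^{s-\lfloor s\rfloor},&0\le s\le d,\\
  |\det f|^{s/d},&s>d.\end{cases}
\]
The exponent at which $\sum\fii^s(f_{i_1}\cdots f_{i_n})$ passes from exponential growth to exponential decay is the \emph{affinity dimension}. It bounds the dimension of $X$ from above. By Falconer \cite{Fal88} and Solomyak \cite{Sol}, its minimum with $d$ equals the dimension for almost all translations when the norms are below $\frac12$. For individual systems, this equality is known under separation and irreducibility assumptions, by B\'ar\'any, Hochman, and Rapaport \cite{BHR} and Hochman and Rapaport \cite{HR} in the plane, and by Li, Pan, and Zhang \cite{LPZ} in every dimension. For diagonal systems, Rapaport \cite{Rap} recently obtained it when no coordinate system has exact overlaps and no two coordinates have identical contraction ratios.

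Independent randomness can take the place of separation. Random recursive constructions go back to Falconer \cite{Fal86}, Graf \cite{Graf}, and Mauldin and Williams \cite{MW}. Jordan, Pollicott, and Simon \cite{JPS} proved the dimension formula for arbitrary fixed matrices when all translations receive independent errors with a bounded density, and Jordan and Jurga \cite{JJ} allowed unbounded errors. On the line, interior points in this model were found by Dekking, Simon, Sz\'ekely, and Szekeres \cite{DSSS} and by B\'ar\'any and Rams \cite{BR}. Random contraction ratios were studied in the self-similar case by Peres, Simon, and Solomyak \cite{PSS} and Koivusalo \cite{Koi}.

The closest result to ours is due to B\'ar\'any, K\"aenm\"aki, and Rams \cite[Theorem 1.2]{BKR}. Call the random set a \emph{random sponge} if
\[
  f_i(x)=\diag(a_i^{(1)},\ldots,a_i^{(d)})(x-t_i)+t_i,
\]
where the $d$ random vectors $(a_1^{(k)},\ldots,a_N^{(k)})$ are independent, the points $t_i$ are deterministic, and there is no coordinate in which all the $t_i$ agree. The number $s_0$ below is the random counterpart of the affinity dimension; see \eqref{eq:pressure}.

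\begin{theorem}[B\'ar\'any, K\"aenm\"aki, and Rams]\label{thm:BKR}
Let $X\subset\R^d$ be a random sponge. Suppose that for each $k$ there is $\ell_k$ such that some convolution power of the law of $\log|a_{\ell_k}^{(k)}|$ has a continuous density. Then almost surely $\dimh(X)=\dimm(X)=\min\{d,s_0\}$, and $X$ has positive Lebesgue measure if $s_0>d$.
\end{theorem}

The authors of \cite{BKR} ask whether this extends beyond diagonal matrices. They point to two obstacles, present already in the plane: the singular value function is not multiplicative, and transversality cannot be checked one coordinate at a time. We answer the question in every dimension. We also show that the dimension formula needs no smoothness at all, and we improve positive measure to non-empty interior.

\subsection{Preliminaries}
Let $d\ge1$, let $\LL^d$ be the Lebesgue measure, and let $\Aff$ be the group of invertible affine maps of $\R^d$, realized as $(d+1)\times(d+1)$ matrices. Its Lie algebra $\mathfrak a$ consists of the affine vector fields, and we write $\Ad(f)\xi=f\xi f^{-1}$ and $\ad(\xi)\eta=[\xi,\eta]$. A \emph{connected subgroup} always means the connected Lie subgroup $H$, closed or not, of a Lie subalgebra $\hh\subseteq\mathfrak a$. The trivial group is allowed. Cosets are left cosets.

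A non-zero finite Borel measure $\theta$ on $\Aff$ is \emph{admissible} if its support $\spt\theta$ is a compact set of contractions. For such a measure we fix numbers $0<\lalpha<\ualpha<1$ bounding the singular values of all $f\in\spt\theta$. We also fix a closed ball $B$, centered at the origin and of radius at least one, which all these maps send into its interior. Let $K\subset B$ be the compact set of all limits $\lim_n f_1\cdots f_n(0)$ with $f_j\in\spt\theta$. Any non-empty closed set which is mapped into itself by $\spt\theta$ contains $K$.

An admissible measure $\theta$ is \emph{degenerate} if there is a connected subgroup $H$ such that
\begin{enumerate}[(D1)]
\item\label{D1} $fHf^{-1}=H$ for all $f\in\spt\theta$,
\item\label{D2} $\theta$ is carried by countably many cosets of $H$,
\item\label{D3} $H$ does not act transitively on $\R^d$.
\end{enumerate}
Otherwise it is \emph{non-degenerate}. This property depends only on the null sets of $\theta$. We say that $\theta$ is \emph{spread out} if there are $p\in\N$, a non-zero measure $\rho\le\theta^{*p}$, an open set $V$ meeting $K$, and $C>0$ such that
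\begin{equation}\label{eq:spread}
  \rho(\{f:f(x)\in E\})\le C\LL^d(E)
\end{equation}
for all $x\in V$ and all Borel sets $E\subseteq\R^d$. Here $*$ is the convolution on $\Aff$.

Fix $N\ge2$. Let $\Sigma_n$, $\Sigma_*$, and $\Sigma$ be the sets of words over $\{1,\ldots,N\}$ of length $n$, of finite length, and of infinite length. We write $\iii|_n$ for the prefix of length $n$ and $[\iii]\subseteq\Sigma$ for the cylinder of a finite word. Consider random maps $f_\iii\in\Aff$, indexed by the non-empty finite words, such that
\begin{enumerate}[(R1)]
\item the tuples $(f_{\iii1},\ldots,f_{\iii N})$, $\iii\in\Sigma_*$, are independent and identically distributed,
\item the \emph{intensity} $\theta=\sum_{i=1}^N\PP(f_i\in\cdot\,)$ is admissible.
\end{enumerate}
The maps within a tuple may depend on each other in any way. Put $\of_\iii=f_{\iii|_1}\cdots f_{\iii|_n}$ for $\iii\in\Sigma_n$, so that $\theta^{*n}=\sum_{\iii\in\Sigma_n}\PP(\of_\iii\in\cdot\,)$. The \emph{random self-affine set} is
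\[
  X=\bigcap_{n=1}^\infty\bigcup_{\iii\in\Sigma_n}\of_\iii(B)=\Pi(\Sigma),\qquad\text{where}\quad \Pi(\iii)=\lim_{n\to\infty}\of_{\iii|_n}(0).
\]
As $\fii^s$ is submultiplicative, the limit
\begin{equation}\label{eq:pressure}
  P(s)=\lim_{n\to\infty}\frac1n\log Z_n(s),\qquad Z_n(s)=\int\fii^s\dd\theta^{*n}=\E\sum_{\iii\in\Sigma_n}\fii^s(\of_\iii),
\end{equation}
exists. It is continuous and strictly decreasing in $s$, and we denote its unique zero by $s_0$. Thus $s_0>d$ precisely when $\sum_i\E|\det f_i|>1$. On diagonal matrices, $\fii^s$ is the maximum of $d!$ multiplicative functions, one for each ordering of the coordinates. Hence for random sponges $s_0$ is the number defined in \cite{BKR}.

Throughout, $c$ and $C$ are positive constants whose values may change from line to line.

\subsection{Main results and examples}
The main result is the following.

\begin{theorem}\label{thm:main}
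If $X\subset\R^d$ is a random self-affine set with non-degenerate intensity, then almost surely
\[
  \dimh(X)=\dimm(X)=\min\{d,s_0\}.
\]
\end{theorem}

\begin{theorem}\label{thm:interior}
If $X\subset\R^d$ is a random self-affine set whose intensity is spread out and $s_0>d$, then $X$ almost surely has non-empty interior.
\end{theorem}

The hypotheses are easy to check. A hypersurface means a smooth embedded submanifold of dimension $d-1$.

\begin{proposition}\label{prop:criteria}
The intensity $\theta$ is non-degenerate in each of the following cases.
\begin{enumerate}[(1)]
\item\label{c1} The measure $\theta$ is not purely atomic, the maps in $\spt\theta$ have no common fixed point, and their linear parts have no common invariant subspace other than $\{0\}$ and $\R^d$.
\item\label{c2} For some $n\in\N$ and $x\in K$, the image of $\theta^{*n}$ under $f\mapsto f(x)$ is not carried by countably many hypersurfaces. In particular, this holds if $\theta$ is spread out.
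\item\label{c3} The set $X$ is a random sponge, and for each $k$ there is $\ell_k$ such that the law of $a_{\ell_k}^{(k)}$ is not purely atomic.
\end{enumerate}
If, in case \ref{c3}, the law of each $\log|a_{\ell_k}^{(k)}|$ has a convolution power which is not singular, then $\theta$ is spread out.
\end{proposition}

So both assertions of Theorem \ref{thm:BKR} hold under weaker hypotheses, and the second one with a stronger conclusion. No weaker condition on the null sets of $\theta$ can replace non-degeneracy.

\begin{proposition}\label{prop:sharp}
For every degenerate admissible measure there is a random self-affine set whose intensity has the same null sets, and for which $s_0>d$ but $\udimm(X)\le d-\frac12$ almost surely.
\end{proposition}

The outer frame of our proof, a martingale measure on a subsystem followed by an energy estimate, is that of \cite{Fal86,Koi,BKR}. The main new ingredient is Theorem \ref{thm:stationary}, which replaces transversality: the stationary measure $\nu$ of any non-degenerate law has full dimension. The reason is as follows. The Furstenberg entropy is finite, so the measures $f\nu$ lie in the separable space $L^1(\nu)$. Since there are uncountably many of them, $\nu$ is almost invariant, in total variation, under maps arbitrarily close to the identity. These maps and their conjugates move points in all directions, though at unrelated scales, and this forces the entropy to be maximal. The lack of multiplicativity is handled by Proposition \ref{prop:subsystem}, which gives subsystems that are almost multiplicative and still non-degenerate.

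In the first two examples, $U=\sum_{n\ge1}\eps_n2^{-n^2}$, where the $\eps_n\in\{0,1\}$ are independent fair digits. The law of $U$ has no atoms and its support has Minkowski dimension zero, so all its convolution powers are singular.

\begin{example}
Consider a random sponge in which $f_2,\ldots,f_N$ are deterministic and $a_1^{(1)},\ldots,a_1^{(d)}$ are independent copies of $e^{-1-U}$. Theorem \ref{thm:main} applies, while Theorem \ref{thm:BKR} does not.
\end{example}

\begin{example}
Take any deterministic tuple with irreducible linear parts and no common fixed point; exact overlaps are allowed. At each vertex, multiply the matrix of $f_1$ by an independent copy of $e^{-U}$, keeping its fixed point. By Proposition \ref{prop:criteria}\ref{c1}, this single scalar parameter suffices for the dimension formula in every $\R^d$. If we instead add $Uv$ to the translation of $f_1$, for a fixed $v\ne0$, then the dimension is the minimum of $d$ and the affinity dimension of the original tuple.
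\end{example}

\begin{example}
Let $f_i(x)=A_i(x-t_i)+t_i$ with deterministic $t_1\ne t_2$, and suppose that the law of $A_1$ is not singular on $\R^{d\times d}$. Restricting it to a set where it has a bounded density gives \eqref{eq:spread} for $x$ near $t_2\in K$. Hence $X$ has interior points as soon as $\sum_i\E|\det A_i|>1$. The model of \cite{JPS} is also spread out, so the same conclusion holds there in every dimension.
\end{example}

\begin{example}
Irreducibility cannot be omitted from Proposition \ref{prop:criteria}\ref{c1}. Let each $f_i$ have the form
$(x,y)\mapsto(ax+b,\,a^2y+2abx+b^2)$,
where $a$ is uniform on $[\frac1{10},\frac15]$, and $b=0$ for even $i$ and $b=1-a$ for odd $i$. Then $X$ lies on the parabola $y=x^2$, although $s_0>2$ when $N>1000$.
\end{example}

\subsection{Further discussions}
Theorem \ref{thm:interior} has a stronger hypothesis than Theorem \ref{thm:main}. We do not know whether non-degeneracy and $s_0>d$ imply $\LL^d(X)>0$. The almost invariance behind Theorem \ref{thm:stationary} comes without a rate and holds only in an averaged sense, whereas our proof of Theorem \ref{thm:interior} needs pointwise control.

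A particular degenerate system may still satisfy the dimension formula. Deterministic systems are degenerate, so deciding when this happens includes the dimension problem for deterministic self-affine sets.

\section{Construction of subsystems and random measures}\label{sec:sub}

In this section we prove the criteria for non-degeneracy, find suitable subsystems, and equip them with random measures.

\subsection{Non-degeneracy}
For a space $\hh$ of vector fields, write $\hh(x)=\{\xi(x):\xi\in\hh\}$. Suppose that $H$ satisfies \ref{D1} and \ref{D3}, and let $d_0=\min_x\dim\hh(x)$. Then $d_0<d$, since otherwise all orbits would be open and $H$ would be transitive. The set where the minimum is attained is closed and, by \ref{D1}, invariant under $\spt\theta$. Therefore
\begin{equation}\label{eq:rank}
  \dim Hx=\dim\hh(x)=d_0<d\qquad\text{for all }x\in K.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:criteria}]
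\ref{c1} Let $G\subseteq\Aff$ be the Zariski closure of the group generated by $\spt\theta$, and let $G_u$ be its unipotent radical. The vectors fixed by the linear parts of $G_u$ form a non-zero invariant subspace, so $G_u$ consists of translations. The translation vectors form an invariant subspace too. If it were $\{0\}$, then $G$ would be reductive and would act completely reducibly on $\R^{d+1}$. An invariant complement of $\R^d\times\{0\}$ would then give a common fixed point. So $G$ contains all translations.

Let $H$ satisfy \ref{D1} and \ref{D2}. Then $\Ad(G)\hh=\hh$, and $\hh\ne\{0\}$ since $\theta$ is not purely atomic. If $\xi(x)=Ax+v$ belongs to $\hh$, then so does $\xi(\,\cdot+u)-\xi=Au$ for every $u$. Thus $\hh$ contains a non-zero constant field, and by irreducibility it contains all of them. Hence $H$ is transitive.

\ref{c2} If $H$ satisfies \ref{D1}--\ref{D3}, then $\theta^{*n}$ is carried by countably many cosets $fH$. Its image is carried by the corresponding sets $f(Hx)$. By \eqref{eq:rank}, each of these lies in countably many hypersurfaces.

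\ref{c3} We use the words introduced in \cite[\S3.2]{BKR}. Choose $\ell_k'$ such that $t_{\ell_k}$ and $t_{\ell_k'}$ differ in the $k$th coordinate, and let
\[
  \iii=\ell_1^{\,p}(\ell_1')^{p'}\cdots\ell_d^{\,p}(\ell_d')^{p'},
\]
where powers denote repetition. Take $p'$ so large that $p'$ maps fixing $t_{\ell_k'}$ always compose to a map which sends $B$ uniformly away from $t_{\ell_k}$ in the $k$th coordinate. Let $\beta_k$ be the product of the $k$th diagonal entries along the block $\ell_k^{\,p}$. For $x\in B$, the $k$th coordinate of $\of_\iii(x)$ is $u_k+v_k\beta_k$, where $|v_k|\ge c$ uniformly in $x$. The variables $\beta_1,\ldots,\beta_d$ are independent of each other and of $(u_k,v_k)_{k=1}^d$.

Take first $p=1$. The law of $\beta=(\beta_1,\ldots,\beta_d)$ dominates a product of non-zero non-atomic measures. Such a product vanishes on hypersurfaces, by Fubini's theorem, because a hypersurface is locally a graph over a coordinate hyperplane. Conditioning on $(u_k,v_k)_k$, we see that \ref{c2} holds.

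Under the last hypothesis, take $p$ so large that no $\beta_k$ has a singular law. There is then a Borel set $E_0$ with $\PP(\beta\in E_0)>0$ on which the law of $\beta$ has a bounded density. The measure $\rho=\PP(\of_\iii\in\cdot\,,\ \beta\in E_0)$ satisfies \eqref{eq:spread} for all $x\in B$.
\end{proof}

A part of a non-degenerate measure may be degenerate. The next lemma prevents this by means of a suffix of bounded length.

\begin{lemma}\label{lem:suffix}
If $\theta$ is non-degenerate, then there are $p\in\N$ and a non-zero measure $\rho\le\theta^{*p}$ such that $\vartheta'*\rho'$ is non-degenerate whenever $\vartheta'$ is admissible and $0\ne\rho'\le\rho$.
\end{lemma}

\begin{proof}
Say that a measure \emph{charges} a connected subgroup if it gives positive mass to one of its cosets. Call a non-zero measure \emph{$H$-pure} if it is carried by one coset of $H$ and every connected subgroup it charges contains $H$.

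Every non-zero finite measure has a pure restriction. Indeed, take a charged $H$ of least dimension and restrict to a coset of positive mass. Suppose that the restriction charges $H'$. A non-empty intersection of cosets of $H$ and $H'$ is a coset of $H\cap H'$. Viewed as a closed subgroup of $H\times H'$, this is a Lie group with Lie algebra $\hh\cap\hh'$ and countably many components. So $\hh\subseteq\hh'$ by minimality. By exhaustion, every finite measure is a countable sum of pure ones.

Fubini's theorem gives the following. If $\rho_1*\rho_2$ charges $H'$, then so does $\rho_2$. Moreover, $\rho_1$ then charges $fH'f^{-1}$ for all $f$ in a set of positive $\rho_2$-measure, since $gH'f^{-1}$ is a coset of $fH'f^{-1}$.

Among all pure measures dominated by a convolution power of $\theta$, choose an $H$-pure $\rho\le\theta^{*p}$ with $\dim H$ maximal. Let $f_0H$ be the coset carrying it. Let $\rho_1\le\theta^{*n}$ be $H_1$-pure, and take an $H'$-pure restriction of $\rho_1*\rho$. Then $\rho$ charges $H'$, so $H\subseteq H'$, and $H'=H$ by maximality. Also $H_1\subseteq fHf^{-1}$ for some $f\in f_0H$, that is, $H_1\subseteq f_0Hf_0^{-1}$. The choice $\rho_1=\rho$ shows that $f_0Hf_0^{-1}=H$. Hence $H_1\subseteq H$ for every such $\rho_1$. In particular, \ref{D2} holds.

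The set $O=\{f:\Ad(f)\hh\ne\hh\}$ is open. If $\theta(O)>0$, take an $H'$-pure restriction of $\rho*\theta|_O$. We have just seen that $H'\subseteq H$. Thus $H\subseteq fH'f^{-1}\subseteq fHf^{-1}$ for some $f\in O$, which is impossible as the dimensions agree. So \ref{D1} holds as well, and $H$ is transitive by non-degeneracy.

Finally, if $\vartheta'*\rho'$ is carried by countably many cosets of $H'$, then $\rho$ charges $H'$. Hence $H'$ contains $H$ and is transitive.
\end{proof}

\subsection{Almost multiplicative subsystems}
For finitely many matrices, subsystems which nearly carry the pressure were constructed by Feng and Shmerkin \cite{FS} and by Morris and Sert \cite{MS}. We need a version for general measures and with a prescribed suffix. It rests on two facts of linear algebra. The first is a variant of inequalities of Bochi \cite{Bochi}, and the second is a quantitative form of the usual invariant cone argument.

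\begin{lemma}\label{lem:trace}
For every $D\in\N$ there is $L\in\N$ such that all $D\times D$ matrices $T_1,\ldots,T_D$ of norm at most one satisfy
\[
  \|T_1\cdots T_D\|^L\le L\max\{|\tr(T_{j_1}\cdots T_{j_r})|:1\le r\le L,\ j_1,\ldots,j_r\in\{1,\ldots,D\}\}.
\]
\end{lemma}

\begin{proof}
Suppose that all non-empty products of complex matrices $T_1,\ldots,T_D$ have trace zero. Every element of the algebra spanned by these products then has traceless powers and is nilpotent. By Engel's theorem the algebra is strictly triangular in some basis, so $T_1\cdots T_D=0$. By the Nullstellensatz, a power of each entry of $T_1\cdots T_D$ is therefore a finite combination of such traces with polynomial coefficients. The coefficients are bounded on the unit ball.
\end{proof}

\begin{lemma}\label{lem:cone}
For every $D\in\N$ there is $c_D>0$ with the following property. If a $D\times D$ matrix $S$ has norm at most one and spectral radius $r_0>0$, then there is $c>0$ such that $\|S_1\cdots S_k\|\ge c(r_0/2)^k$ whenever $k\in\N$ and $\max_j\|S_j-S\|\le c_Dr_0^{D+1}$.
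\end{lemma}

\begin{proof}
Put $\delta=r_0/(6D)$. Some open subinterval of $[r_0/2,r_0]$ of length $3\delta$ contains the modulus of no eigenvalue. Let $r_-<r_+$ trisect it. By Cramer's rule, $\|(z-S)^{-1}\|\le C\delta^{-D}$ on the circles $|z|=r_\pm$. Let $Q_-$ and $Q_+\ne0$ be the spectral projections for the eigenvalues inside and outside these circles. Cauchy's estimates for the Laurent coefficients of the resolvent give
\[
  \|S^nQ_-\|\le Wr_-^n\quad\text{and}\quad\|S^{-n}Q_+\|\le Wr_+^{-n}\qquad(n\ge0),
\]
where $W=C\delta^{-D}$, with $C$ depending only on $D$, and $S$ is inverted on the range of $Q_+$. The seminorms
\[
  u(x)=\sup_{n\ge0}r_+^n|S^{-n}Q_+x|,\qquad v(x)=\sup_{n\ge0}r_-^{-n}|S^nQ_-x|
\]
are at most $W|x|$, and satisfy $|x|\le u(x)+v(x)$, $u(Sx)\ge r_+u(x)$, and $v(Sx)\le r_-v(x)$. If $v(x)\le u(x)$ and $\|S'-S\|\le\delta/(4W)$, then
\[
  v(S'x)\le(r_-+\delta/2)u(x)=(r_+-\delta/2)u(x)\le u(S'x).
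\]
Iterating from a unit vector in the range of $Q_+$ proves the claim with $c=1/W$.
\end{proof}

\begin{proposition}\label{prop:subsystem}
Let the intensity $\theta$ be non-degenerate and let $0<s<\min\{d,s_0\}$ be a non-integer. Then there are $q\in\N$, $c>0$, and a non-degenerate measure $\vartheta\le\theta^{*q}$ of total mass $M\ge2$ such that
\begin{equation}\label{eq:subsystem}
  \fii^s(g_1\cdots g_k)\ge c(2/M)^k
\end{equation}
for all $k\in\N$ and $g_1,\ldots,g_k\in\spt\vartheta$.
\end{proposition}

\begin{proof}
Write $m=\lfloor s\rfloor$ and $\beta=s-m$. If $f$ has linear part $A$, then $\fii^s(f)=\|A^{\wedge m}\|^{1-\beta}\|A^{\wedge(m+1)}\|^\beta$. Let $T(f)$ be the matrix $A^{\wedge m}\otimes A^{\wedge(m+1)}$ divided by its norm, and let $D$ be its size. Put
\[
  R(g_1,\ldots,g_k)=\frac{\fii^s(g_1\cdots g_k)}{\fii^s(g_1)\cdots\fii^s(g_k)}.
\]
There are $x,y\in(0,1]$ such that this ratio is $x^{1-\beta}y^\beta$ while $\|T(g_1)\cdots T(g_k)\|=xy$. So, with $\kappa=1/\min\{\beta,1-\beta\}$,
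\begin{equation}\label{eq:RT}
  R(g_1,\ldots,g_k)^\kappa\le\|T(g_1)\cdots T(g_k)\|\le R(g_1,\ldots,g_k)\le1.
\end{equation}

Let $n$ be large. In this proof, $C$ does not depend on $n$. Abbreviate $Z_n=Z_n(s)=e^{nP(s)+o(n)}$, recall that $P(s)>0$, and set
\[
  \tau=\frac{Z_{Dn}}{2Z_n^D}\le\frac12,\qquad\eta=\exp\bigl(-\sqrt{n\log(1/\tau)}\bigr).
\]
Both numbers are $e^{-o(n)}$, and $\eta/\tau^C\to0$ for every $C$. Partition $\spt\theta^{*n}$ into $J\le Cn\eta^{-D^2}=e^{o(n)}$ Borel cells, on each of which $T$ varies by at most $\eta$ and $\fii^s$ by a factor of at most two. Let $\pi$ be the probability measure $Z_n^{-1}\fii^s\theta^{*n}$, and call a cell $E$ \emph{heavy} if $\pi(E)\ge\tau/(2DJ)$. A heavy cell satisfies
\begin{equation}\label{eq:heavy}
  \theta^{*n}(E)\inf_E\fii^s\ge\frac{Z_n\tau}{4DJ}=e^{nP(s)-o(n)}.
\end{equation}

With respect to $\pi^D$, the function $R\le1$ has mean $2\tau$, so $R\ge\tau$ with probability at least $\tau$. The probability that some coordinate lies outside the heavy cells is at most $\tau/2$. Hence there are maps $h_1,\ldots,h_D$, lying in heavy cells $E_1,\ldots,E_D$, with $R(h_1,\ldots,h_D)\ge\tau$. Put $T_j=T(h_j)$. By \eqref{eq:RT} and Lemma \ref{lem:trace}, some product of length $1\le r\le L$ has $|\tr(T_{j_1}\cdots T_{j_r})|\ge\tau^C$. Here constants have been absorbed into the exponent, using $\tau\le\frac12$.

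Let $\rho\le\theta^{*p}$ be given by Lemma \ref{lem:suffix}. Choose a Borel set $E_0\subseteq\spt\rho$ with $\rho(E_0)\ge\eta^{D^2}/C$ on which $T$ varies by at most $\eta$, and let $T_0\in T(E_0)$. As $\spt\rho$ is compact, $|\det T_0|\ge1/C$. By the Cayley--Hamilton theorem, $\Id=\sum_{l=1}^Db_lT_0^l$ with $|b_l|\le C$. So for some $1\le l\le D$ the matrix
\[
  S=T_{j_1}\cdots T_{j_r}T_0^l
\]
has $|\tr S|\ge\tau^C$, and hence spectral radius $r_0\ge\tau^C$, after increasing $C$. Define
\[
  \vartheta=\theta^{*n}|_{E_{j_1}}*\cdots*\theta^{*n}|_{E_{j_r}}*(\rho|_{E_0})^{*l},\qquad q=rn+lp.
\]
This measure is non-degenerate by Lemma \ref{lem:suffix}. Let $M$ be its mass, and let $a$ be the product of the infima of $\fii^s$ over the $r+l$ sets appearing in it. By \eqref{eq:heavy}, $Ma\ge e^{rnP(s)-o(n)}$.

Each $g\in\spt\vartheta$ is a composition of $r+l$ maps from the closures of these sets. The product of their matrices $T(\cdot)$ is within $(L+D)\eta$ of $S$. For large $n$, Lemma \ref{lem:cone} therefore applies, and \eqref{eq:RT} gives $\fii^s(g_1\cdots g_k)\ge c(ar_0/2)^k$. Since $Mar_0\to\infty$, we may fix $n$ with $ar_0/2\ge2/M$. This proves \eqref{eq:subsystem}, which forces $M\ge2$ because $\fii^s\le1$.
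\end{proof}

\subsection{Random measures}\label{sec:measure}
Fix $q\in\N$, write $\JJ=\Sigma_q$, and identify $\Sigma$ with $\JJ^\N$. For $k\ge0$, $\iii\in\JJ^k$, and $\jjj\in\JJ$, let $F_{\iii\jjj}=\of_\iii^{\,-1}\of_{\iii\jjj}$ be the composition along the last block. The tuples $(F_{\iii\jjj})_{\jjj\in\JJ}$ are independent and identically distributed, with intensity $\theta^{*q}$. Let $\FF_k$ be the $\sigma$-algebra generated by the maps indexed by words of length at most $kq$. For $\iii\in\Sigma$, put $\mathbf F(\iii)=(F_{\iii|_q},F_{\iii|_{2q}},\ldots)$.

Let $b<1$ and let $w\colon\Aff\to[0,b]$ be a Borel function such that $\lambda=w\theta^{*q}$ is a probability measure. For $\iii\in\JJ^k$, define
\[
  p_\iii=w(F_{\iii|_q})\cdots w(F_{\iii|_{kq}})\le b^k.
\]
The next lemma is the standard cascade construction \cite{KP}. It differs from \cite[Theorem 2.1]{BKR} in that the weights may vanish.

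\begin{lemma}\label{lem:cascade}
The sums $W_k=\sum_{\iii\in\JJ^k}p_\iii$ converge almost surely to a variable $W$ with $\E W=1$. There is a random finite measure $\mu$ on $\Sigma$, almost surely without atoms, such that
\begin{equation}\label{eq:manytoone}
  \E\int\Psi(\mathbf F(\iii))\dd\mu(\iii)=\int\Psi\dd\lambda^\N
\end{equation}
for all Borel functions $\Psi\ge0$. For $\iii\in\JJ^k$ and Borel sets $E\subseteq\Sigma$ we have $\mu(\iii E)=p_\iii\mu^\iii(E)$, where $\mu^\iii$ is the copy of $\mu$ built from the maps below $\iii$.
\end{lemma}

\begin{proof}
The sequence $W_k$ is a martingale of mean one. By conditional independence,
\[
  \E(W_{k+1}-W_k)^2\le N^{2q}\,\E\sum_{\iii\in\JJ^k}p_\iii^2\le N^{2q}b^k,
\]
so it converges almost surely and in $L^2$. Let $W^\iii$ be the corresponding limit in the tree below $\iii$. Then $W^\iii=\sum_{\jjj\in\JJ}w(F_{\iii\jjj})W^{\iii\jjj}$, and so $\mu([\iii])=p_\iii W^\iii$ defines a measure with the last stated property. It has no atoms because $\E\sum_{\iii\in\JJ^k}\mu([\iii])^2\le b^k\E W^2\to0$. By independence, \eqref{eq:manytoone} holds when $\Psi$ depends on finitely many coordinates. Both sides are integrals against probability measures, so it holds for all $\Psi$.
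\end{proof}

\section{Full dimension of stationary measures}\label{sec:stationary}

In this section, $\lambda$ is a non-degenerate admissible probability measure, and $\lalpha$, $\ualpha$, $B$, and $K$ refer to it. Let $F_1,F_2,\ldots$ be the coordinates of $((\spt\lambda)^\N,\lambda^\N)$, and put
\[
  Y_j=\lim_{n\to\infty}F_{j+1}\cdots F_{j+n}(0),\qquad Y=Y_0,\qquad\chi=-\E\log|\det F_1|.
\]
All the $Y_j$ have the same law $\nu$, the \emph{stationary measure}, and $Y=F_1(Y_1)$ with $F_1$ and $Y_1$ independent. We enlarge the probability space when auxiliary independent variables are needed.

\begin{theorem}\label{thm:stationary}
For every $\eps>0$ there are a Borel set $G\subseteq(\spt\lambda)^\N$ with $\lambda^\N(G)>0$ and a constant $C$ such that
\[
  \lambda^\N(G\cap\{|Y-x|\le r\})\le Cr^{d-\eps}
\]
for all $x\in\R^d$ and $0<r\le1$.
\end{theorem}

We write $h$ for differential entropy and $I$ for mutual information, and use the following standard facts; see \cite{PW}. The quantity $I(W;Z)\ge0$ is the mean relative entropy of the conditional law of $Z$ given $W$ with respect to the law of $Z$. It equals $h(Z)-h(Z\,|\,W)$ when these terms are finite. It is lower semicontinuous under convergence of $(W,Z)$ in distribution. It does not increase when a random map independent of $(W,Z)$ is applied to $Z$; this is the data processing inequality. Finally, $h(f(Z))=h(Z)+\log|\det f|$ for $f\in\Aff$.

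The number $I(F_1;Y)$ is the entropy of Furstenberg \cite{Fur}. Its relation to Lyapunov exponents and dimension goes back to Ledrappier \cite{Led}; for non-discrete laws see Lessa \cite{Les}, Mukherjee \cite{Muk}, and Brown and Rodriguez Hertz \cite{BRH}. The bound \eqref{eq:upper} and the passage from entropy to dimension in \S\ref{sec:frostman} belong to that circle of ideas, and we prove the forms we need. The new point is Proposition \ref{prop:maximal}. Extracting invariance from small displacements is reminiscent of the drift argument of Benoist and Quint \cite{BQ}, although we do not use their results.

\subsection{Maximality of the entropy}
Let $U$ be a standard Gaussian vector in $\R^d$, independent of the maps. For $T\in\GL_d(\R)$, put $\mathcal E(T)=h(Y+TU)$, which is finite. Adding independent noise does not decrease entropy, so
\begin{equation}\label{eq:monotone}
  \mathcal E(T)\ge\mathcal E(r\,\Id)\qquad\text{if }\alpha_d(T)\ge r>0.
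\end{equation}
If $A_1$ is the linear part of $F_1$, then $Y+TU=F_1(Y_1+A_1^{-1}TU)$. Hence
\begin{equation}\label{eq:info}
  I(F_1;Y+TU)=\mathcal E(T)-\E\,\mathcal E(A_1^{-1}T)+\chi.
\end{equation}
For $T=r\,\Id$ this is at most $\chi$, by \eqref{eq:monotone}. Lower semicontinuity gives
\begin{equation}\label{eq:upper}
  I(F_1;Y)\le\chi<\infty.
\end{equation}

We first turn this finiteness into almost invariance. Below, $\|\cdot\|$ is the operator norm for matrices and the total variation norm for measures, and $g\nu$ is the image of $\nu$ under $g$.

\begin{lemma}\label{lem:norms}
There are a Lie subalgebra $\hh\subseteq\mathfrak a$ whose connected subgroup is transitive on $\R^d$, Euclidean norms $|\cdot|_m$ on $\hh$, numbers $\eps_m\to0$, and a constant $C$ such that the following hold.
\begin{enumerate}[(a)]
\item\label{na} $\|\xi\|\le\eps_m|\xi|_m$ and $|[\xi,\eta]|_m\le\eps_m|\xi|_m|\eta|_m$ for all $\xi,\eta\in\hh$.
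\item\label{nb} For $f\in\spt\lambda$, the maps $\Ad(f^{\pm1})$ preserve $\hh$ and have $|\cdot|_m$-operator norm at most $C$.
\item\label{nc} For every $R>0$, the map $(\xi,\eta)\mapsto\log(e^\xi e^\eta)-\xi-\eta\in\hh$ and its first derivatives tend to zero in the norms $|\cdot|_m$, uniformly for $|\xi|_m,|\eta|_m\le R$, as $m\to\infty$.
\item\label{nd} For every $R>0$ and every $\eta\in\hh$ with $|\eta|_m\le R$, there is $\eta'\in\hh$ such that $|\eta'-\eta|_m+\|e^{\eta'}\nu-\nu\|=o(1)$ as $m\to\infty$, uniformly in $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set of $f\in\spt\lambda$ for which $f\nu$ has finite relative entropy with respect to $\nu$. By \eqref{eq:upper}, $\lambda(S)=1$. Let $\Gamma^+$ and $\Gamma$ be the monoid and the group generated by $S$. Then $f\nu\ll\nu$ for all $f\in\Gamma^+$. Write $\ell(g)=\|g-\Id\|+\|g\nu-\nu\|$. We claim that
\begin{equation}\label{eq:conj}
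  \ell(g_m)\to0\quad\Longrightarrow\quad\ell(f^{-1}g_mf)\to0\quad\text{for every }f\in\Gamma^+.
\end{equation}
Indeed, for a bounded continuous function $u$,
\[
  \|g_m(u\nu)-u\nu\|\le\|u\|_\infty\|g_m\nu-\nu\|+\int|u\circ g_m^{-1}-u|\dd\nu\to0.
\]
By approximation, the left-hand side tends to zero for every $u\in L^1(\nu)$. Taking $u\nu=f\nu$ proves \eqref{eq:conj}.

Let $\cA$ be the linear span of $\{\Ad(f^{-1}):f\in\Gamma^+\}$. It is a finite-dimensional unital algebra of operators on $\mathfrak a$, so it is closed and contains the inverses of its invertible elements. Hence it contains $\Ad(f^{\pm1})$ for all $f\in\Gamma\cup\spt\lambda$. For small $\eps>0$, let $\hh_\eps$ be the $\cA$-module generated by
\[
  \{\log g:g\in\Gamma,\ \ell(g)<\eps\}.
\]
These vector spaces decrease with $\eps$, so they equal a fixed space $\hh$ for all $\eps\le\eps_0$. If $\eps_0$ is small, then $\ad(\log g)=\log\Ad(g)\in\cA$ whenever $g\in\Gamma$ and $\ell(g)<\eps_0$. Since $\ad(\Ad(f^{-1})\xi)=\Ad(f^{-1})\ad(\xi)\Ad(f)$, it follows that
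\begin{equation}\label{eq:ad}
  \ad(\hh)\subseteq\cA.
\end{equation}
Thus $\hh$ is a Lie algebra, and its connected subgroup $H$ satisfies \ref{D1}.

For $f\in S$, the pair consisting of $f$ and the density of $f\nu$ lies in the separable space $\spt\lambda\times L^1(\nu)$. So $S$ is a countable union of sets in each of which $\ell(f^{-1}f')<\eps_0$ for all $f,f'$. Each of these sets lies in one coset of $H$, which gives \ref{D2}. By non-degeneracy, $H$ is transitive.

We now define the norms. Let $D=\dim\hh$, and fix $f_1,\ldots,f_p\in\Gamma^+$ such that the operators $\Ad(f_i^{-1})$ form a basis of $\cA$. For each $m$, choose $g_{m,1},\ldots,g_{m,D}\in\Gamma$ with $\ell(g_{m,k})<\eps_0/m$ whose logarithms generate $\hh$ as an $\cA$-module. List the conjugates $f_i^{-1}g_{m,k}f_i$ as $\gamma_{m,1},\ldots,\gamma_{m,J}$, where $J=pD$. By \eqref{eq:conj}, there are integers $n_m\to\infty$ such that
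\begin{equation}\label{eq:slow}
  n_m\max_j\ell(\gamma_{m,j})\to0.
\end{equation}
Discard finitely many $m$ and put $\xi_{m,j}=n_m\log\gamma_{m,j}$. These are the vectors $n_m\Ad(f_i^{-1})\log g_{m,k}$, so they span $\hh$. Hence
\[
  |\xi|_m=\min\Bigl\{|t|:t\in\R^J,\ \xi=\sum_{j}t_j\xi_{m,j}\Bigr\}
\]
is a Euclidean norm on $\hh$. By \eqref{eq:slow}, $\|\xi\|\le o(1)|\xi|_m$.

If $a\in\cA$, then $a\Ad(f_i^{-1})$ is a combination of the basis elements with coefficients at most $C\|a\|$. The same coefficients express $a\xi_{m,j}$ in terms of $\xi_{m,1},\ldots,\xi_{m,J}$. Therefore
\[
  |a\xi|_m\le C\|a\|\,|\xi|_m
\]
with $C$ independent of $m$. This gives \ref{nb}. By \eqref{eq:ad} it also gives $|[\xi,\eta]|_m\le C\|\xi\|\,|\eta|_m$, and \ref{na} follows.

By \ref{na}, the part of degree $k$ of the Baker--Campbell--Hausdorff series is bounded by $C_R^k\eps_m^{k-1}$ on $\{|\xi|_m,|\eta|_m\le R\}$, together with its first derivatives. Summing over $k\ge2$ proves \ref{nc}.

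For \ref{nd}, write $\eta=\sum_jt_j\xi_{m,j}$ with $|t|\le R$, put $k_j=\lfloor n_mt_j\rfloor$, and define $\eta'$ as the logarithm of
\[
  \gamma_{m,1}^{k_1}\cdots\gamma_{m,J}^{k_J}=\prod_{j=1}^J\exp\Bigl(\frac{k_j}{n_m}\xi_{m,j}\Bigr).
\]
As $|\xi_{m,j}|_m\le1$ and $J$ is fixed, \ref{nc} gives $|\eta'-\eta|_m=o(1)$. The function $g\mapsto\|g\nu-\nu\|$ is subadditive and invariant under inversion. So $\|e^{\eta'}\nu-\nu\|\le J(Rn_m+1)\max_j\ell(\gamma_{m,j})=o(1)$, by \eqref{eq:slow}.
\end{proof}

The unit balls of these norms may be extremely eccentric. What matters is \ref{nb}: the maps distort them by a bounded amount. We use them in place of the Gaussian noise in \eqref{eq:info}.

\begin{proposition}\label{prop:maximal}
We have $I(F_1;Y)=\chi$.
\end{proposition}

\begin{proof}
For each $m$, identify $(\hh,|\cdot|_m)$ isometrically with $\R^D$. Let $\xi$ be uniform on the unit ball and independent of the maps. For $T\in\GL_D(\R)$, put
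\[
  \mathcal E_m(T)=h(e^{T\xi}Y),\qquad\mathcal E_m^*=\sup\{\mathcal E_m(T):\|T-\Id\|\le\tfrac12\}.
\]
By transitivity, the maps $\zeta\mapsto e^\zeta y$ are submersions on a fixed neighborhood of $0\in\hh$. So if $T$ ranges over a compact set and $m$ is large and fixed, then the vectors $e^{T\xi}y$, $y\in K$, have uniformly bounded densities and supports. All the entropies below are therefore finite. We claim that for every compact set $\mathcal T\subset\GL_D(\R)$,
\begin{equation}\label{eq:flat}
  \sup_{T\in\mathcal T}\mathcal E_m(T)\le\mathcal E_m^*+o(1)\qquad\text{as }m\to\infty.
\end{equation}

Let $R$ bound the norms in $\mathcal T$. Fix $T\in\mathcal T$, let $\eta$ be an independent copy of $T\xi$, and put $Z=e^\xi e^\eta Y$. All the errors $o(1)$ will be uniform in $T$. By \ref{na}, the determinants of $e^\xi$ and $e^\eta$ tend uniformly to one. Conditioning on $\xi$ gives
\[
  h(Z)\ge h(Z\,|\,\xi)=\mathcal E_m(T)+o(1).
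\]
On the other hand, $Z=e^\eta\exp(e^{-\ad\eta}\xi)Y$, and $e^{-\ad\eta}\to\Id$ uniformly on $\R^D$ by \ref{na}. Hence
\[
  h(Z\,|\,\eta)=\E\,\mathcal E_m(e^{-\ad\eta})+o(1)\le\mathcal E_m^*+o(1).
\]
So \eqref{eq:flat} follows once we show that $I(\eta;Z)=h(Z)-h(Z\,|\,\eta)\to0$.

For a fixed value $|\eta|\le R$, let $\mu_\eta$ be the law of $e^\xi e^\eta Y$. By \ref{nc}, the map $\xi\mapsto\log(e^\xi e^\eta)$ is $C^1$-close to the translation by $\eta$. It is thus injective on the unit ball, its Jacobian is $1+o(1)$, and its image lies in the ball of radius $1+o(1)$ about $\eta$. This has two consequences.

First, the law of $\log(e^\xi e^\eta)$ is within $o(1)$ of that of $\xi+\eta$ in total variation. The same is true for the vector $\eta'$ of \ref{nd}, so
\[
  \|\mu_\eta-\mu_0\|\le\|\mu_\eta-\mu_{\eta'}\|+\|\mu_{\eta'}-\mu_0\|\le o(1)+\|e^{\eta'}\nu-\nu\|=o(1).
\]
Second, if $\mu^*$ is the law of $e^{(R+2)\xi}Y$, then $\mu_\eta=u_\eta\mu^*$ with $0\le u_\eta\le2(R+2)^D$ for large $m$. Write $\overline u=\E u_\eta$ for the average over $\eta$. Then
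\[
  I(\eta;Z)=\E\int(u_\eta\log u_\eta-\overline u\log\overline u)\dd\mu^*.
\]
We have $\int|u_\eta-\overline u|\dd\mu^*=o(1)$ uniformly in $\eta$, and $u\log u$ is uniformly continuous on bounded intervals. Thus $I(\eta;Z)\to0$, and \eqref{eq:flat} is proved.

Choose $T_m$ with $\|T_m-\Id\|\le\frac12$ and $\mathcal E_m(T_m)\ge\mathcal E_m^*-1/m$. By \ref{nb}, the matrices $\Ad(f^{-1})T_m$ with $f\in\spt\lambda$ lie in a compact subset of $\GL_D(\R)$ which does not depend on $m$. Moreover,
\[
  e^{T_m\xi}Y=F_1\exp(\Ad(F_1^{-1})T_m\xi)Y_1.
\]
Data processing and \eqref{eq:flat} now give
\[
  I(F_1;Y)\ge I(F_1;e^{T_m\xi}Y)=\mathcal E_m(T_m)-\E\,\mathcal E_m(\Ad(F_1^{-1})T_m)+\chi\ge\chi-o(1).
\]
Together with \eqref{eq:upper}, this finishes the proof.
\end{proof}

\subsection{From entropy to dimension}\label{sec:frostman}
We first show that $\nu$ has full entropy dimension.

\begin{lemma}\label{lem:entdim}
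We have $h(Y+rU)=o(\log(1/r))$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
Put $\Delta(u)=-\mathcal E(e^{-u}\Id)$. For $u\ge0$ we have $-C\le\Delta(u)\le du+C$, so $\Delta^*=\limsup_{u\to\infty}\Delta(u)/u$ lies in $[0,d]$. It suffices to show that $\Delta^*=0$.

Let $\eps>0$. By Proposition \ref{prop:maximal}, lower semicontinuity, and \eqref{eq:info}, there is $u_0$ such that $\mathcal E(T)\ge\E\,\mathcal E(A_1^{-1}T)-\eps$ whenever $\|T\|\le e^{-u_0}$. Starting from $T=e^{-u}\Id$, this can be iterated $n=\lfloor(u-u_0)/\log(1/\lalpha)\rfloor$ times. The resulting matrices have singular values at least $e^{-u}\ualpha^{-n}$. So \eqref{eq:monotone} gives
\[
  \Delta(u)\le\Delta(u-n\log(1/\ualpha))+\eps n.
\]
With $\kappa=\log\ualpha/\log\lalpha\in(0,1)$, we obtain $\Delta^*\le(1-\kappa)\Delta^*+\eps/\log(1/\lalpha)$. Now let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
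Let $\delta>0$ and $n\in\N$. For $R\in\{1,3\}$, define
\[
  u_R(y)=\int|\det f|^{-1}\mathbf 1_{f(RB)}(y)\dd\lambda^{*n}(f),
\]
and put
\[
  u=\max\{1,u_1\},\qquad u^*(x)=\sup_{|y-x|<\lalpha^n}u(y)\le\lalpha^{-dn}.
\]
Since $\int u_3\dd\LL^d=\LL^d(3B)$, the set $E_n=\{u_3>e^{\delta n}\}$ has measure at most $e^{-\delta n}\LL^d(3B)$. Let $Y'=Y+\lalpha^{2n}U$, and let $\phi$ be the average of $e^{\delta n}\LL^d(3B)^{-1}\mathbf 1_{E_n}$ and the standard Gaussian density. As $\int\phi\dd\LL^d\le1$, Gibbs' inequality gives
\[
  h(Y')\le-\E\log\phi(Y')\le C-\delta n\,\PP(Y'\in E_n).
\]
By Lemma \ref{lem:entdim}, $\PP(Y'\in E_n)\to0$ as $n\to\infty$.

If $|y-y'|\le2\lalpha^n$, then $u_1(y)\le u_3(y')$. So $u^*(Y)>e^{\delta n}$ implies that $Y'\in E_n$ or $|U|>\lalpha^{-n}$. Hence $\PP(u^*(Y)>e^{\delta n})\to0$. Using $u^*\le\lalpha^{-dn}$, we may fix $n$ with $\E\log u^*(Y)<2\delta n$. By Birkhoff's theorem for the $n$th power of the shift, the set
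\[
  G=\Bigl\{\prod_{j=0}^{k-1}u^*(Y_{jn})\le C_0e^{2\delta nk}\text{ for all }k\in\N\Bigr\}
\]
has positive measure if $C_0$ is large.

Fix $k\in\N$. Let $V_k$ be uniform on $B$ and independent of the maps, and put $V_j=F_{jn+1}\cdots F_{kn}(V_k)$ for $0\le j<k$. Let $\beta$ be the normalized Lebesgue measure on $B$. Applying an independent map with law $\lambda^{*n}$ to a measure dominated by $\beta$ produces a measure dominated by $u_1\beta$. Dividing by $u$ makes it dominated by $\beta$ again. By downward induction on $j$, we get
\begin{equation}\label{eq:weighted}
  \E\Bigl(\mathbf 1_E(V_0)\prod_{j=0}^{k-1}u(V_j)^{-1}\Bigr)\le\beta(E)
\end{equation}
for all Borel sets $E$.

We have $|V_j-Y_{jn}|\le\ualpha^{(k-j)n}\diam B$. So $u(V_j)\le u^*(Y_{jn})$ for all but a number of indices $j$ which is bounded independently of $k$. As $u$ is bounded, $\prod_{j<k}u(V_j)\le Ce^{2\delta nk}$ on $G$. Given $0<r\le1$, take the least $k\in\N$ with $\ualpha^{nk}\le r$. Then $|Y-x|\le r$ implies $|V_0-x|\le Cr$, and \eqref{eq:weighted} yields
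\[
  \lambda^\N(G\cap\{|Y-x|\le r\})\le Ce^{2\delta nk}r^d\le Cr^{d-2\delta/\log(1/\ualpha)}.
\]
Since $\delta>0$ was arbitrary, the theorem follows.
\end{proof}

\section{Dimension and interior of random self-affine sets}

We prove the two bounds of Theorem \ref{thm:main} in \S\ref{sec:ub} and \S\ref{sec:lb}, Theorem \ref{thm:interior} in \S\ref{sec:int}, and Proposition \ref{prop:sharp} in \S\ref{sec:sharp}.

We will use the usual zero-one law. We have $X=\bigcup_{i=1}^Nf_i(X^i)$, where the $X^i$ are independent copies of $X$. If $X$ has Hausdorff dimension less than $t$, or has empty interior, then the same is true of every $X^i$. The probability of either event is therefore at most its own $N$th power, and so equals zero or one.

\subsection{Dimension upper bound}\label{sec:ub}
This is Falconer's covering argument \cite{Fal88}. It does not use non-degeneracy.

\begin{proposition}\label{prop:ub}
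Every random self-affine set satisfies $\udimm(X)\le\min\{d,s_0\}$ almost surely.
\end{proposition}

\begin{proof}
We may assume that $s_0<d$. Let $s\in(s_0,d)$ be a non-integer and put $m=\lceil s\rceil$. Since $P(s)<0$, the sum $\Xi=\sum_{n\ge1}\sum_{\iii\in\Sigma_n}\fii^s(\of_\iii)$ has finite expectation and is almost surely finite. Given $0<r<1$, stop each infinite word at its first prefix $\iii$ with $\alpha_m(\of_\iii)\le r$. Then $\alpha_m(\of_\iii)\ge\lalpha r$, and the ellipsoid $\of_\iii(B)$ is covered by
\[
  C\prod_{j<m}\frac{\alpha_j(\of_\iii)}{\alpha_m(\of_\iii)}=C\frac{\fii^s(\of_\iii)}{\alpha_m(\of_\iii)^s}\le C\fii^s(\of_\iii)r^{-s}
\]
balls of radius $r$. So $C\Xi r^{-s}$ such balls cover $X$. Let $s\downarrow s_0$ along a sequence.
\end{proof}

\subsection{Dimension lower bound}\label{sec:lb}
We now combine \S\ref{sec:sub} and \S\ref{sec:stationary}.

\begin{proposition}\label{prop:lb}
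If the intensity is non-degenerate, then $\dimh(X)\ge\min\{d,s_0\}$ almost surely.
\end{proposition}

\begin{proof}
Fix $0<t<s<\min\{d,s_0\}$ with $s$ a non-integer, and let $0<\eps<s-t$. By the zero-one law, it suffices to show that $\dimh(X)\ge t$ with positive probability. Take $q$, $\vartheta$, and $M$ from Proposition \ref{prop:subsystem}. Write $\vartheta=\psi\theta^{*q}$, where $0\le\psi\le1$ vanishes outside $\spt\vartheta$. Let $\mu$ be the measure of Lemma \ref{lem:cascade} for $w=\psi/M$. The probability measure $\lambda=\vartheta/M$ is non-degenerate. We use the notation of \S\ref{sec:stationary} for it, including $\lalpha$, and let $G$ be given by Theorem \ref{thm:stationary}.

We first arrange for the estimate of that theorem to be available at every level of the tree. Let $\sigma$ be the shift on $(\spt\lambda)^\N$, choose $\delta>0$ with $\lalpha^{-d\delta}\le\frac32$, and put
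\[
  G_k=\bigcup_{0\le j\le\delta k+k_0}\sigma^{-j}G,\qquad G^*=\bigcap_{k=0}^\infty\sigma^{-k}G_k.
\]
By Birkhoff's theorem, almost every orbit visits $G$ between the times $k$ and $(1+\delta)k$ for all large $k$. So we may fix $k_0$ with $\lambda^\N(G^*)>0$. Let $\nu_k$ be the image of $\lambda^\N|_{G_k}$ under $Y$. Given $F_1,\ldots,F_j$, the condition $|Y-x|\le r$ confines $Y_j$ to a ball of radius $\lalpha^{-j}r$. The bound of Theorem \ref{thm:stationary} extends trivially to radii above one, so
\begin{equation}\label{eq:nuk}
  \nu_k(\{y:|y-x|\le r\})\le\sum_{0\le j\le\delta k+k_0}C(\lalpha^{-j}r)^{d-\eps}\le C(\tfrac32)^kr^{d-\eps}.
\end{equation}

Let $f\in\Aff$ be a contraction, $z\in\R^d$, and $0<r\le1$. The set $\{y\in B:|f(y)-z|\le r\}$ lies in a box with sides $C\min\{1,r/\alpha_j(f)\}$. It can therefore be covered by
\[
  Cr^{-d}\prod_{j=1}^d\min\{1,r/\alpha_j(f)\}\le Cr^{s-d}/\fii^s(f)
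\]
balls of radius $r$. By \eqref{eq:nuk}, its $\nu_k$-measure is at most $C(\frac32)^kr^{s-\eps}/\fii^s(f)$. Since $t<s-\eps$, integration in $r$ gives
\begin{equation}\label{eq:potential}
  \int|f(y)-z|^{-t}\dd\nu_k(y)\le\frac{C(\frac32)^k}{\fii^s(f)}.
\end{equation}

Let $\mu'$ be the restriction of $\mu$ to $\{\iii:\mathbf F(\iii)\in G^*\}$. By \eqref{eq:manytoone}, $\E\mu'(\Sigma)=\lambda^\N(G^*)>0$. Call two distinct words $\iii,\jjj\in\JJ^k$ \emph{siblings} if they differ only in the last block, and for such words put
\[
  \mathcal I_{\iii,\jjj}=\iint_{[\iii]\times[\jjj]}|\Pi(\iii')-\Pi(\jjj')|^{-t}\dd\mu'(\iii')\dd\mu'(\jjj').
\]
As $\mu$ has no atoms, the $t$-energy of $\Pi\mu'$ is the sum of these integrals over all $k\ge1$ and all siblings.

The trees below $\iii$ and $\jjj$ are independent of each other and of $\FF_k$. Moreover, $\mathbf F(\iii')\in G^*$ implies $\sigma^k\mathbf F(\iii')\in G_k$. Applying \eqref{eq:manytoone} in each of the two trees, we obtain
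\[
  \E(\mathcal I_{\iii,\jjj}\,|\,\FF_k)\le p_\iii p_\jjj\iint|\of_\iii(y)-\of_\jjj(y')|^{-t}\dd\nu_k(y)\dd\nu(y').
\]
If $p_\iii>0$, then all the blocks of $\of_\iii$ lie in $\spt\vartheta$. So \eqref{eq:potential}, \eqref{eq:subsystem}, and $p_\jjj\le M^{-k}$ give
\[
  \E(\mathcal I_{\iii,\jjj}\,|\,\FF_k)\le Cp_\iii M^{-k}(\tfrac32)^k(M/2)^k=Cp_\iii(\tfrac34)^k.
\]
Each word has fewer than $N^q$ siblings, and $\E\sum_{\iii\in\JJ^k}p_\iii=1$. The expected energy is thus at most $C\sum_k(\frac34)^k<\infty$. With positive probability, $\Pi\mu'$ is therefore a non-zero measure on $X$ with finite $t$-energy, and then $\dimh(X)\ge t$ by \cite[Theorem 8.7]{Mat}.
\end{proof}

Propositions \ref{prop:ub} and \ref{prop:lb} prove Theorem \ref{thm:main}.

\subsection{Non-empty interior}\label{sec:int}
We find a Lipschitz density which is preserved on average and then show that its random iterates converge uniformly. The second step follows the large deviation method of Peres and Rams \cite{PR} and Shmerkin and Suomala \cite{SS}.

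\begin{proof}[Proof of Theorem \ref{thm:interior}]
Let $\rho\le\theta^{*p}$ and $V$ be as in \eqref{eq:spread}. Since $V$ meets $K$, for some $l$ the restriction $\rho_1$ of $\theta^{*l}$ to $\{f:f(B)\subset V\}$ is non-zero. Put $\vartheta=\theta^{*n}*\rho*\rho_1$ and $q=n+p+l$. As $\int|\det f|\dd\theta(f)>1$, we may fix $n$ such that
\[
  M=\int|\det f|\dd\vartheta(f)>1.
\]
By Fubini's theorem, $\vartheta$ satisfies \eqref{eq:spread} for all $x\in B$, with a larger constant.

For a bounded Borel function $b$ on $\spt\vartheta$, define an operator on $L^2(B)$ by
\[
  L_bg=\int b(f)\,g\circ f^{-1}\dd\vartheta(f),
\]
where functions are extended by zero. We have
\[
  \langle L_bg,g'\rangle=\int_B\int b(f)|\det f|\,g(x)g'(f(x))\dd\vartheta(f)\dd x.
\]
By \eqref{eq:spread}, the image of $\LL^d|_B\times\vartheta$ under $(x,f)\mapsto(x,f(x))$ has a bounded density on $B\times B$. So $L_b$ has a bounded kernel and is compact.

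Fix an integer $m>d/2+1$. Let $\mathcal H$ be the space of functions in the Sobolev space $W^{m,2}(\R^d)$ which vanish outside $B$; its elements are $C^1$. Let $L$ be the operator $L_b$ with $b\equiv1/M$. By the chain rule, each partial derivative of $Lg$ is a finite sum of operators $L_b$ applied to partial derivatives of $g$ of the same order. Hence $L$ is compact on $\mathcal H$. It preserves integrals, so $\Id-L$ is not surjective. By the Fredholm alternative, $L\tilde g=\tilde g$ for some non-zero $\tilde g\in\mathcal H$. Then $L|\tilde g|\ge|\tilde g|$, and both sides are continuous with the same integral, so they are equal. After normalizing, we have a Lipschitz probability density $g$ which vanishes outside $B$ and satisfies $Lg=g$.

Write $\vartheta=\psi\theta^{*q}$ with $0\le\psi\le1$. In the notation of \S\ref{sec:measure}, define
\[
  g_k(x)=M^{-k}\sum_{\iii\in\JJ^k}\psi(F_{\iii|_q})\cdots\psi(F_{\iii|_{kq}})\,g(\of_\iii^{\,-1}(x)).
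\]
Fix $x$ and group the terms of $g_{k+1}(x)$ by their prefixes in $\JJ^k$. Conditionally on $\FF_k$, the groups are independent and take values in $[0,CM^{-k}]$. Since $Lg=g$, their means add up to $g_k(x)$, so their variances add up to at most $CM^{-k}g_k(x)$. Bernstein's inequality gives
\[
  \PP(|g_{k+1}(x)-g_k(x)|>u\,|\,\FF_k)\le2\exp\Bigl(-\frac{cM^ku^2}{g_k(x)+u}\Bigr).
\]
For $u=M^{-k/4}(1+g_k(x))$, the right-hand side is at most $2\exp(-cM^{k/2})$.

The Lipschitz constant of $g_k$ is at most $C\Lambda^k$, where $\Lambda=(N/\lalpha)^q$. Apply the last estimate at each point of an $(M\Lambda)^{-k}$-dense subset of $B$ with at most $C(M\Lambda)^{dk}$ elements. By the Borel--Cantelli lemma, almost surely
\[
  \|g_{k+1}-g_k\|_\infty\le CM^{-k/4}(1+\|g_k\|_\infty)
\]
for all large $k$. This implies first that the norms $\|g_k\|_\infty$ are bounded, and then that $g_k$ converges uniformly to a continuous function $g_\infty$. Since $g_k$ vanishes outside $\bigcup_{\iii\in\JJ^k}\of_\iii(B)$, the open set $\{g_\infty>0\}$ is contained in $X$.

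Finally, $\int g_k\dd\LL^d$ is the sum $W_k$ of Lemma \ref{lem:cascade} for $w(f)=\psi(f)|\det f|/M$, where we take $\psi=0$ outside $\spt\vartheta$. Thus $\E\int g_\infty\dd\LL^d=1$, and $X$ has interior points with positive probability. The zero-one law completes the proof.
\end{proof}

\subsection{Degenerate systems}\label{sec:sharp}
It remains to show that non-degeneracy cannot be weakened.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\theta$ be admissible, let $H$ satisfy \ref{D1}--\ref{D3}, and let $d_0<d$ be as in \eqref{eq:rank}. Fix an inner product on $\hh$. For $z\in K$, let $\mathfrak m_z$ be the orthogonal complement of $\{\xi\in\hh:\xi(z)=0\}$. By \eqref{eq:rank}, it has dimension $d_0$ and depends continuously on $z$. By compactness, on a ball of fixed radius in $\mathfrak m_z$ the map $\xi\mapsto e^\xi z$ is a local diffeomorphism into the orbit $Hz$, with derivative bounded above and below uniformly in $z$. Short paths in the orbit starting at $z$ lift to this ball. Hence there is $\delta_0>0$ such that, for every $z\in K$ and $0<r\le1$, the points joined to $z$ by paths in $Hz$ of Euclidean length at most $\delta_0$ are covered by $Cr^{-d_0}$ balls of radius $r$.

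Let $\delta>0$ be small. By \ref{D2} and the second countability of $H$, the measure $\theta$ is carried by countably many Borel sets
\[
  S_j\subseteq\spt\theta\cap\{h_je^\xi:\xi\in\hh,\ \|\xi\|\le\delta\},\qquad h_j\in\spt\theta,
\]
which we may take to be disjoint and of positive measure. Fix $x_0\in K$ and indices $j_1,\ldots,j_n$, and put $z_i=h_{j_{i+1}}\cdots h_{j_n}(x_0)\in K$. If $g_i=h_{j_i}e^{\xi_i}\in S_{j_i}$ with $\|\xi_i\|\le\delta$, then the paths
\[
  [0,1]\ni u\mapsto g_1\cdots g_{i-1}h_{j_i}e^{u\xi_i}(z_i),\qquad i=1,\ldots,n,
\]
together join $z_0$ to $g_1\cdots g_n(x_0)$. By \ref{D1}, they stay in $Hz_0$. Their total length is at most $C\delta\sum_i\ualpha^i$, which is below $\delta_0$ if $\delta$ is small. So for each index sequence $(j_1,\ldots,j_n)$, the union of all the sets $g_1\cdots g_n(B)$ is covered by $C\ualpha^{-nd_0}$ balls of radius $\ualpha^n$.

Choose $N>\lalpha^{-d}$, then $\gamma\in(0,1)$ with $N^\gamma\le\ualpha^{-1/4}$, and then positive weights $b_j$ with $\sum_jb_j=1$ and $\sum_jb_j^\gamma\le\ualpha^{-1/4}$. Let all the maps $f_\iii$ be independent with law $\sum_jb_j\theta|_{S_j}/\theta(S_j)$. The intensity has the same null sets as $\theta$, and $s_0>d$ since $N\lalpha^d>1$. The expected number of index sequences occurring along the words of $\Sigma_n$ is at most
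\[
  \sum_{j_1,\ldots,j_n}\min\{1,N^nb_{j_1}\cdots b_{j_n}\}\le\Bigl(N^\gamma\sum_jb_j^\gamma\Bigr)^n\le\ualpha^{-n/2}.
\]
So the expected number of balls of radius $\ualpha^n$ needed to cover $X$ is at most $C\ualpha^{-n(d_0+1/2)}$. Markov's inequality and the Borel--Cantelli lemma give $\udimm(X)\le d_0+\frac12\le d-\frac12$ almost surely.
\end{proof}

\end{document}
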